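# Watson's surgery obstructions by doubling a crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watson showed that the width of Khovanov homology obstructs lens space surgeries and finite surgeries on strongly invertible knots. Under a genericity hypothesis, he also showed that finitely many integer slopes suffice to check the obstruction. We give a short proof that needs no genericity hypothesis. The passage from integer to rational slopes and the finite check both follow from one computation in a three-term complex.

## 1. Results

Throughout, $\mathrm{Kh}$ is reduced Khovanov homology over $\mathbb F=\mathbb Z/2$, with only its $\delta$-grading. Its *support* is the set of degrees in which it is nonzero. The *width* $w(L)$ is the largest such degree minus the smallest, plus one. We write $\Sigma(L)$ for the double cover of $S^3$ branched over $L$.

For a four-ended tangle $T$, let $\tau(r)$ be its filling by the rational tangle of slope $r$. A strongly invertible knot $K\subset S^3$ has a quotient tangle for which $\tau(\infty)$ is the unknot and $\Sigma(\tau(r))=S^3_r(K)$ [Mo1]. Here $\tau(0)$ has determinant $0$, so it is not a knot. Put

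$$w_{\min}=\min_{n\in\mathbb Z}w(\tau(n)),\qquad N=\dim \mathrm{Kh}(\tau(0)).$$

**Main Theorem.** *Let $K\subset S^3$ be any strongly invertible knot.*

1. *If $w_{\min}>1$, no surgery $S^3_r(K)$ with $r\in\mathbb Q$ is a lens space.*
2. *If $w_{\min}>2$, no such surgery has finite fundamental group.*
3. *The minimum $w_{\min}$ is attained at an integer $n$ with $|n|\le 2N+1$.*

It follows from two statements.

**Theorem A.** *If $\pi_1\Sigma(L)$ is finite, then $w(L)\le2$. If it is finite cyclic, then $w(L)=1$.*

**Theorem B.** *Let $T$ be a tangle such that $\tau(\infty)$ is the unknot, framed so that $\tau(0)$ is not a knot.*

1. *For every $r\in\mathbb Q$, the width $w(\tau(r))$ equals $w(\tau(\lfloor r\rfloor))$ or $w(\tau(\lceil r\rceil))$.*
2. *The width $w(\tau(r))$ is constant for $r>2N$, and constant for $r<-2N$.*

Indeed, B(1) gives $w(\tau(r))\ge w_{\min}$ for all $r\in\mathbb Q$, so Theorem A gives parts 1 and 2 of the Main Theorem. Part 3 follows from B(2).

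### Previous work

Watson proved Theorem A [W, Theorems 6.1 and 6.3]. Its contrapositive is his obstruction for fillings of general tangles [W, Theorem 6.4]. He proved the Main Theorem, without the explicit range, for *generic* tangles [W, Theorems 6.5 and 6.6].

The shortest route I know to Theorem A starts from the classification of spherical orbifolds [Du], which shows that $L$ is a Montesinos link. Such links have Turaev genus at most one. The spanning tree model [CK1, We] bounds the width by the Turaev genus plus one [Ma, CKS], extending Lee's theorem on alternating links [Le].

Most of the work in [W] concerns the passage from integer to rational slopes. There are three earlier approaches.

- Watson normalizes gradings by the signature, proves a stability lemma using the quantum grading, and runs nested inductions on continued fractions. Constant, expanding and decaying width are treated separately, the last two under the genericity hypothesis [W, §§2, 4, 5]. Recent applications still use this induction [BKM, KT].
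- Lowrance [Lo], following Champanerkar and Kofman [CK2], builds rational tangles by repeatedly doubling a crossing. He assumes a "width-preserving" condition, which excludes cancellation in the extreme degrees.
- The multicurve theory of Kotelskiy, Watson and Zibrowius describes all fillings of such a tangle [KWZ3, §3; KLMWZ]. It rests on a classification theorem and a pairing theorem [KWZ1], and on a linearity theorem proved using matrix factorizations and homological mirror symmetry [KWZ2].

### What is new

The new step is Lemma 1. We use Lowrance's doubling, but carry two conditions through the induction: the vanishing of a connecting map and the vanishing of a basepoint action. This proves Theorem B directly from the cube of resolutions, with no signatures, quantum grading, genericity or multicurves. I do not know of a statement of Theorem B in print, although I do not claim it is beyond the multicurve theory.

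For Theorem A we follow the known route, with a short quaternion argument in place of the list of spherical orbifolds. The orbifold theorem remains an input, as it is in [W].

## 2. The Khovanov complex

We recall standard facts from [Kh].

Let $D$ be a diagram with a basepoint. A generator of the reduced complex $C(D)$ is a *state*, meaning a $0$- or $1$-resolution of each crossing, together with a label $1$ or $x$ on each circle that misses the basepoint. Its degree is

$$\tfrac12\bigl(\#\{1\text{-resolutions}\}+\#\{\text{labels }x\}-\#\{\text{labels }1\}\bigr),$$

up to an overall shift that we may choose. The differential $d$ has degree $1$, and the homology $H(D)$ is $\mathrm{Kh}$.

For a point $a$ of $D$, multiplication by $x$ on the circle through $a$ is a chain map $x_a$ of degree $1$. It is zero when $a$ is the basepoint.

**Saddles.** Mark a crossing $c$. Draw it so that the $0$-resolution $D_0$ has a top and a bottom arc, and the $1$-resolution $D_1$ has a left and a right arc. Let $A=C(D_0)$ and $B=C(D_1)$, graded as parts of $C(D)$. Then $C(D)=(A\xrightarrow{f}B)$, where $f$ is the saddle map. This gives the exact sequence

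$$\cdots\to H^i(B)\to H^i(D)\to H^i(A)\xrightarrow{f_*}H^{i+1}(B)\to\cdots.\tag{1}$$

The reverse saddle $g\colon B\to A$ is a chain map of degree $0$. Merging two circles and splitting them again is multiplication by $x\otimes1+1\otimes x$. Splitting and then merging is zero. Hence

$$gf=x_{\rm top}+x_{\rm bottom},\qquad fg=x_{\rm left}+x_{\rm right},\qquad gfg=0.\tag{2}$$

**Points.** By (2), $g$ is a homotopy between $x_a$ and $x_b$ when $a$ and $b$ are opposite ends of $c$. So the action of $x_a$ on $H(D)$ depends only on the link component containing $a$ [HN].

**Mirrors.** The complex of the mirror diagram is dual to $C(D)$. Degrees are negated, the two resolutions are exchanged, and $f$ and $x_a$ become their transposes.

**Kinks.** Suppose $c$ is a kink whose loop misses the basepoint. If the $1$-resolution splits off the loop, then $B=A\otimes\mathbb F[x]/(x^2)$ and $f(y)=y\otimes x+x_ay\otimes1$, with $a$ on the adjacent arc. So $f$ is injective, and its cokernel $A\otimes1$ has the same grading as $A$. The other kind of kink is dual. In both cases $H(D)$ is isomorphic, *with its grading*, to the homology of the resolution that does not split off the loop.

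## 3. Doubling a crossing

For a marked diagram $(D,c)$, let $\xi$ be the map on $H(D)$ induced by $x_a+x_b$, where $a$ and $b$ lie on the two different strands through $c$. If $D$ is a knot, then $\xi=0$.

Call $(D,c)$ **$i$-good** if both of the following maps vanish:

$$\text{(a)}\quad f_*\colon H^i(A)\to H^{i+1}(B),\qquad\qquad \text{(b)}\quad \xi\colon H^i(D)\to H^{i+1}(D).$$

To *double* $c$, insert a copy $c'$ of it, either to its right or below it, and mark $c'$ instead of $c$.

- For the horizontal double, the $0$-resolution of $c'$ is $D$, and the $1$-resolution is $D_1$ with a kink.
- For the vertical double, the $0$-resolution of $c'$ is $D_0$ with a kink, and the $1$-resolution is $D$.

Grade each double so that the resolution $D$ keeps its grading. By the kink computation, the other resolution then has graded homology $H(B)$ or $H(A)$, respectively.

**Lemma 1.** *If $(D,c)$ is $i$-good, so are both of its doubles.*

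*Proof.* Mirroring exchanges the two kinds of double, and exchanges $i$-good with $(-i-1)$-good. So it suffices to treat the horizontal double $(D',c')$.

Resolving $c$ and $c'$ presents $C(D')$ as a square with corners $A$, $B$, $B$ and $B\otimes\mathbb F[x]/(x^2)$. The two maps into the last corner are

$$z\mapsto z\otimes x+x_{\rm left}z\otimes1\quad(\text{saddle at }c),\qquad z\mapsto z\otimes x+x_{\rm right}z\otimes1\quad(\text{saddle at }c').$$

The source and image of the first map form an acyclic subcomplex of $C(D'_1)$. In the quotient by it, $z\otimes x=x_{\rm left}z\otimes1$. By (2), this quotient is the usual two-twist complex [Kh, §6.2]:

$$A\xrightarrow{\ f\ }B\xrightarrow{\ fg\ }B,\qquad d(y,z,v)=(dy,\ fy+dz,\ fgz+dv).$$

The first two terms are $C(D'_0)=C(D)$, and the last computes $H(D'_1)$.

*Condition (a).* The new connecting map $H^i(D)\to H^{i+1}(B)$ sends $[(y,z)]$ to $[fgz]$. Computing $\xi$ at the two upper ends of $c$ gives

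$$[(0,fgz)]=\xi[(y,z)]=0\quad\text{in }H^{i+1}(D),$$

by (b) for $D$. By (a) for $D$ and the sequence (1), the map $H^{i+1}(B)\to H^{i+1}(D)$ is injective. Hence $[fgz]=0$.

*Condition (b).* Let $(y,z,v)$ be a cycle of degree $i$, so that $dz=fy$ and $dv=fgz$. The two left ends of $c$ lie on different strands through $c'$. Computed at these points, the new map $\xi$ sends our cycle to $(gfy,0,0)$. Now

$$d(gz,v,0)=(gfy,\ 0,\ fgv),$$

so $(gfy,0,0)$ is homologous to $(0,0,f(gv))$. The element $gv\in A$ has degree $i$, and it is a cycle because $d(gv)=gfgz=0$. By (a) for $D$, $f(gv)$ is a boundary in $B$. Hence $(0,0,f(gv))$ is a boundary. ∎

## 4. Proof of Theorem B

Since $\tau(\infty)$ is a knot, the integer fillings alternate between knots and two-component links. So $\tau(n)$ is a knot for odd $n$.

Fix an even integer $k$, and put the basepoint on $T$. Draw $\tau(k+1)$ as $\tau(k)$ with one extra marked crossing, whose $0$- and $1$-resolutions are $\tau(k)$ and $\tau(\infty)$. This fixes a sign convention for slopes, which does not affect the theorem.

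Now double repeatedly, in all possible ways. Each resulting diagram has

$$(D_0,D,D_1)=(\tau(r),\tau(m),\tau(s)),$$

where $r<s$ are Farey neighbours and $m$ is their mediant, with $\infty=1/0$. Indeed, a horizontal or vertical twist changes the rational tangle $p/q$ to $(p+q)/q$ or $p/(p+q)$. So the two doublings replace $(r,s)$ by $(m,s)$ and $(r,m)$. This is the Stern–Brocot tree, in which every rational number greater than $k$ occurs exactly once as a mediant.

Grade the first diagram so that $\mathrm{Kh}(\tau(\infty))=\mathbb F$ lies in degree $0$. By our convention for grading doubles, each space $V_r=\mathrm{Kh}(\tau(r))$ has the same grading in every triple where it occurs.

The first diagram is $i$-good for every $i\ne-1$. Condition (a) holds because $V_\infty^{i+1}=0$, and (b) holds because $\tau(k+1)$ is a knot. By Lemma 1, every diagram in the tree is $i$-good for $i\neq-1$. So for every triple, (1) breaks up into

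$$V_m^i\cong V_r^i\oplus V_s^i\qquad(i\ne-1,0)\tag{3}$$

and the exact sequence

$$0\to V_s^{-1}\to V_m^{-1}\to V_r^{-1}\xrightarrow{f_*} V_s^0\to V_m^0\to V_r^0\to0.\tag{4}$$

A function of the reduced fraction $p/q$ that is additive under mediants is linear in $(p,q)$. This has two consequences.

- By (3), $\dim V^i_{p/q}=q\dim V^i_k$ for $i\ne-1,0$. So *outside degrees $-1$ and $0$, all finite slopes have the same support.*
- By (4), the function $e(r)=\dim V_r^0-\dim V_r^{-1}$ is additive. Since $e(\infty)=1$, we get $e(p/q)=p-\ell q$ for some *integer* $\ell$.

**Proof of B(1).** Choose $k$ below the slope in question. We show that, when $s\neq\infty$, the space $V_m$ has the same support as $V_r$ or $V_s$. Induction down the tree from each pair $(n,n+1)$ then gives the result.

Only degrees $-1$ and $0$ need checking. No integer lies strictly between $r$ and $s$, so $\ell\le r$ or $s\le\ell$.

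Suppose $\ell\le r$. Then $e(r)\ge0$, while $e(m)$ and $e(s)$ are positive. In particular, $V_m^0$ and $V_s^0$ are nonzero.

- If $V_m^{-1}=0$, then $V_s^{-1}=0$ by (4). So $V_m$ and $V_s$ have the same support.
- If $V_m^{-1}\ne0$, then (4) gives $V_t^{-1}\ne0$ for some $t\in\{r,s\}$. Since $e(t)\ge0$, also $V_t^0\ne0$. So $V_m$ and $V_t$ have the same support.

If $s\le\ell$, the same argument applies with $r$ and $s$ exchanged, degrees $-1$ and $0$ exchanged, and $e$ replaced by $-e$. ∎

**Proof of B(2).** Take $k=0$. For the triple $(n,n+1,\infty)$, the sequence (4) identifies $V_{n+1}^{-1}$ with the kernel of $f_*\colon V_n^{-1}\to\mathbb F$. Since $\dim V_0^{-1}\le N$, this map is nonzero for at most $N$ values of $n\ge0$. So it vanishes for some $n=j\in\{0,2,\dots,2N\}$.

As $\tau(j+1)$ is a knot, the diagram for $(j,j+1,\infty)$ is $i$-good for *every* $i$. By Lemma 1, so are all its descendants. For these diagrams (3) holds in all degrees, and therefore

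$$V_{p/q}\cong V_j^{\oplus q}\oplus V_\infty^{\oplus(p-jq)}\qquad\text{for all rational } p/q>j.$$

These spaces all have the same support. The same argument for the mirror of $T$ treats $r<-2N$. ∎

The proof also gives a stopping rule for computations. If $j$ is even and $\dim\mathrm{Kh}(\tau(j+1))>\dim\mathrm{Kh}(\tau(j))$, then $f_*=0$, so the width is constant for $r>j$.

## 5. Proof of Theorem A

A *Montesinos link* is the closure of a horizontal row of rational tangles. Let $O(L)$ be the orbifold with underlying space $S^3$ and cone angle $\pi$ along $L$. We use three classical facts, none of which involves Khovanov homology.

- **The orbifold theorem** [BP]. If $\pi_1\Sigma(L)$ is finite, then $O(L)\cong S^3/\Gamma$ for a finite group $\Gamma\subset SO(4)$.
- **Free actions** [Sc, §4]. Write elements of $SO(4)$ as $z\mapsto\alpha z\beta^{-1}$, with $\alpha$ and $\beta$ unit quaternions. Conjugation by $\alpha$ and by $\beta$ gives two homomorphisms $SO(4)\to SO(3)$. A finite subgroup acting freely on $S^3$ has cyclic image under one of them.
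- **Montesinos's construction** [Mo2, BS]. If $O(L)$ is Seifert fibred over a disc with mirror boundary and no cone points, then $L$ is a Montesinos link, with one non-integral tangle for each corner. With at most two corners, $L$ is a two-bridge link, that is, the closure of a single rational tangle. We allow the unknot here.

**Lemma 2.** *If $G=\pi_1\Sigma(L)$ is finite, then $L$ is a Montesinos link. If $G$ is finite cyclic, then $L$ is two-bridge.*

*Proof.* The group $\Gamma$ is generated by the meridians of $L$. These act as half-turns, so their quaternions $\alpha$ and $\beta$ are purely imaginary. The even words in the meridians form the index-two subgroup $G$, which acts freely. After reversing orientation if necessary, we may assume that $\rho(G)$ is cyclic, where $\rho$ is the homomorphism given by $\alpha$.

We claim that some imaginary unit quaternion $u$ is fixed by $\rho(G)$ and negated by $\rho(\Gamma\setminus G)$.

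If $\rho(G)$ is trivial, then $\rho(\Gamma\setminus G)$ is a single half-turn, and we take $u$ perpendicular to its axis. Otherwise take $u$ on the axis of $\rho(G)$. Since $G$ is normal, $\rho(\Gamma\setminus G)$ either fixes $u$ or negates it. If it fixed $u$, all meridians would map to the same half-turn about $u$. Then $\rho(G)$ would be trivial, a contradiction. This proves the claim.

Thus $\Gamma$ preserves the Hopf fibration $S^3\to S^2$ given by $z\mapsto z^{-1}uz$. A meridian acts on the base by $v\mapsto-\beta v\beta^{-1}$, which is a reflection. So $O(L)$ fibres over the quotient of $S^2$ by a nontrivial finite reflection group. This quotient is a hemisphere, a lune or a triangle. The group $G$ maps onto the rotation subgroup, which is not cyclic in the case of a triangle. Montesinos's construction now gives both statements. ∎

The next lemma is the part of the spanning tree model [CK1, We] that we need.

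**Lemma 3.** *If $D$ is a connected diagram, every degree in the support of $H(D)$ is the degree of a state with one circle.*

*Proof.* Induct on the number of crossings, the case of no crossings being clear. If both resolutions of some crossing are connected, apply (1). Otherwise every crossing is nugatory. An innermost one is then a kink whose loop misses the basepoint, and the kink computation applies. ∎

**Proof of Theorem A.** By Lemma 2, we can draw $L$ as the closure of a row of rational tangles, each in its standard alternating form. The diagram is connected, since the double branched cover of a split link has infinite first homology.

Take the checkerboard colouring that shades the regions above and below the row. Its Tait graph has a vertex for each shaded region and an edge for each crossing. Call an edge *positive* if the $1$-resolution joins its shaded regions, and *negative* otherwise.

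One-circle states correspond to spanning trees, the edges of the tree being the crossings at which the shaded regions are joined. Suppose the graph has $E_-$ negative edges, and a spanning tree has $t_+$ positive and $t_-$ negative edges. Then its state has $t_++E_--t_-$ one-resolutions. Since $t_++t_-$ is the same for all spanning trees, the degree of the state is $t_+$ plus a constant.

All edges from one rational tangle have the same sign. So the Tait graph is the union of a positive subgraph $P$ and a negative subgraph, which share exactly two vertices: the regions above and below the row.

A spanning tree meets $P$ in a spanning forest of $P$, each of whose components contains one of these two vertices. This forest has one or two components, so $t_+$ takes at most two consecutive values. Lemma 3 gives $w(L)\le2$.

If $\pi_1\Sigma(L)$ is finite cyclic, Lemma 2 lets us use a single rational tangle. Then all edges have the same sign, $t_+$ is constant, and $w(L)=1$. ∎

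This completes the proof of the Main Theorem.
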